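\documentclass[10pt,a4paper]{amsart}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Dimension reduction and asymptotic profiles]{Dimension reduction, logarithmic corrections and asymptotic profiles for doubly nonlinear anisotropic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the large-time profile of non-negative integrable solutions to a class of doubly nonlinear anisotropic evolution equations whose exponents are too far apart for a self-similar fundamental solution to exist. The profile is a lower-dimensional Barenblatt solution whose mass depends on the remaining variables. Beyond a threshold, this mass converges to a limit which depends on the data. At the threshold, for directions of porous medium type, it spreads according to a porous medium equation in the time $\log t$. For the anisotropic porous medium equation this covers all exponents outside the very fast diffusion range.
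\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In this article we describe the behaviour as $t\to\infty$ of non-negative solutions of finite mass to
\begin{equation}\label{eq}
\partial_t u-\sum_{j=1}^N\partial_j\big(|\partial_j u^{m_j}|^{p_j-2}\partial_j u^{m_j}\big)=0\quad\text{in }\R^N\times(0,\infty).
\end{equation}
The exponents $p_j>1$ and $m_j>0$ may all be different. The $j$th term is homogeneous of degree $\lambda_j:=m_j(p_j-1)$, and we number the coordinates so that $\lambda_1\le\dots\le\lambda_N$. Our standing assumption is
\begin{equation}\label{H}
\sum_{j=1}^N\frac{(1-\lambda_j)_+}{p_j}<1.
\end{equation}
It restricts only the directions of fast diffusion. For equal exponents it reads $m(p-1)>1-p/N$, which is the range where Barenblatt solutions exist. By \eqref{H} there is exactly one number $\Lambda>1$ such that
\begin{equation}\label{Lambda}
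\sum_{j=1}^N\frac{(\Lambda-\lambda_j)_+}{p_j}=1.
\end{equation}
We call the direction $x_j$ \emph{active} if $\lambda_j<\Lambda$, \emph{critical} if $\lambda_j=\Lambda$ and \emph{frozen} if $\lambda_j>\Lambda$. The first direction is always active.

To say that all directions are active is to impose a closeness condition on the exponents. For the anisotropic porous medium equation ($p_j\equiv2$) and the anisotropic $p$-Laplace equation ($m_j\equiv1$) it reads, respectively,
\begin{equation}\label{close}
\max_j m_j<\bar m+\tfrac2N,\qquad\qquad \max_j p_j<\bar p\,\big(1+\tfrac1N\big),
\end{equation}
where $\bar m$ is the arithmetic mean and $\bar p$ the harmonic mean. If the condition fails, the mass-preserving scaling of \eqref{eq} does not contract the last coordinate as $t\to0$, so there is no self-similar fundamental solution.

The known asymptotic results rest on such solutions, and are therefore confined to the range \eqref{close}. For $p_j\equiv2$, Feo, V\'azquez and Volzone constructed the self-similar fundamental solution and proved that it attracts finite-mass solutions, for fast diffusion in \cite{FVV1}, for slow diffusion in \cite{FVV2}, and very recently in the mixed case in \cite{FVV3}. For $m_j\equiv1$ they treated fast diffusion in \cite{FVV4}, with uniqueness of the profile in a smaller range. Ciani, Mosconi and Vespri \cite{CMV} constructed a self-similar solution for slow diffusion. Outside \eqref{close} we know of no result that identifies an asymptotic profile, even for $\partial_tu=\partial_1^2u+\partial_2^2u^m$ with $m\ge3$.

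We solve this problem completely for the anisotropic porous medium equation in the range \eqref{H}. For general $p_j$ we solve it unless some critical direction has $p_j\ne2$. In the active variables the solution approaches a Barenblatt solution of a lower-dimensional equation. The mass of that Barenblatt solution is a function of the other variables. In the frozen variables it converges to a limit that remembers the initial datum (Theorem \ref{thm:frozen}). In the critical variables it spreads like a power of $\log t$, with an explicit profile (Theorem \ref{thm:critical}).

Our method starts from the work of Nastasi, Pe\~na Ayala and Vestberg \cite{NPV} on the Cauchy--Dirichlet problem for \eqref{eq}. They test the equation with a small power of $\max\{u,\theta\}$. Under a closeness condition of their own they discard the resulting weight and obtain the gradient of a single power of $u$ \cite[Proposition 4.3]{NPV}. We keep the weight. It gives an $L^1$ bound for each component of the flux, for any exponents, and the sum of this bound over dyadic time intervals is what separates the three types of directions. We also use their comparison argument \cite[Section 6]{NPV}, which builds on B\"ogelein and Strunk \cite{BS}: one lifts a solution away from zero, where the coefficients become Lipschitz functions of $u$, and tests with an approximate sign of $u-v$.

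Two limitations should be stated. Convergence is proved in $L^1$ and without a rate, and we do not study free boundaries. Critical directions with $p_j\neq2$ remain open; see Remark \ref{rem:open}.

We close with some notes on earlier ideas. In the isotropic case, convergence to the Barenblatt solution goes back to Friedman and Kamin \cite{FK} and to Kamin and V\'azquez \cite{KV}; see the monograph \cite{V}. Directional localization of solutions to anisotropic equations was studied in \cite{AS,DMV}. A diffusion term which disappears in the limit occurs for convection-diffusion equations \cite{EVZ}, and logarithmic corrections occur for critical absorption \cite{GV}. Estimating the flux by a weighted energy follows DiBenedetto and Herrero \cite{DH}. We also use Kruzhkov's doubling of variables \cite{K}, Moser's logarithmic estimate \cite{M}, the $L^1$ invariance principle of Osher and Ralston \cite{OR}, and Aleksandrov reflection as in \cite{FVV1,FVV2}.

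Section \ref{sec:setting} contains the definitions and the main results, and Section \ref{sec:prel} the notation and a lemma on time mollification. In Section \ref{sec:flux} we prove the flux estimate and the comparison principle, and in Section \ref{sec:decay} we derive decay and compactness. Sections \ref{sec:active}, \ref{sec:frozen} and \ref{sec:critical} treat the active, frozen and critical directions in turn. Existence of solutions is proved in Appendix \ref{app}.

\section{Setting and main results}\label{sec:setting}
We write $A_j[u]:=|\partial_ju^{m_j}|^{p_j-2}\partial_ju^{m_j}$ and $A[u]=(A_1[u],\dots,A_N[u])$.

\begin{defin}
Let $\Omega\subset\R^N$ be open and let $I$ be an open interval. A non-negative $u\in L^\infty_\loc(\Omega\times I)$ is a \emph{local weak solution} if $\partial_ju^{m_j}\in L^{p_j}_\loc(\Omega\times I)$ for all $j$ and $\partial_tu=\dv A[u]$ in the sense of distributions.
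\end{defin}

\begin{defin}
Let $0\le u_0\in L^1(\R^N)$. A \emph{solution} with datum $u_0$ is a local weak solution in $\R^N\times(0,\infty)$ which is bounded on $\R^N\times[t_1,t_2]$ whenever $0<t_1<t_2$, belongs to $C([0,\infty);L^1(\R^N))$, and satisfies $u(0)=u_0$.
\end{defin}

\begin{prop}\label{prop:wp}
For every $0\le u_0\in L^1(\R^N)$ there is exactly one solution. Its mass $M=\int u(t)\,dx$ does not depend on $t$.
\end{prop}

Let $n\geq1$ be the number of active directions and $d\geq0$ the number of critical ones. We write $x=(y,z,w)$, where $y\in\R^n$, $z\in\R^d$ and $w\in\R^{N-n-d}$ collect the active, critical and frozen variables. Set
\[
\alpha:=\frac1{\Lambda-1},\qquad \alpha_j:=\frac{\alpha(\Lambda-\lambda_j)}{p_j},\qquad \nu_j:=\frac{\lambda_j-1}{p_j},\qquad S:=\sum_{j\le n}\frac1{p_j},\qquad \kappa:=1+\sum_{j\le n}\nu_j.
\]
By \eqref{Lambda} we have $\sum_{j\le n}\alpha_j=\alpha$ and $\kappa=S/\alpha>0$. Note that $\alpha_j$ is positive, zero or negative according as $x_j$ is active, critical or frozen. We call a function \emph{separately decreasing} if it is non-negative, even in each variable $x_j$ and non-increasing in each $|x_j|$.

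\subsection{Active directions}
Deleting the non-active directions from \eqref{eq} leaves the \emph{reduced equation}
\begin{equation}\label{red}
\partial_tW=\sum_{j\le n}\partial_jA_j[W]\quad\text{in }\R^n\times(0,\infty).
\end{equation}
Its Barenblatt solutions are the building blocks of our profiles.

\begin{prop}\label{prop:active}
There is a bounded, separately decreasing function $F_1$ on $\R^n$ of integral one with the following property. Set $F_0:=0$ and
\[
F_M(y):=M^{1/\kappa}F_1\big((M^{-\nu_j/\kappa}y_j)_j\big),\qquad B_M(y,t):=t^{-\alpha}F_M\big((t^{-\alpha_j}y_j)_j\big).
\]
Then $B_M$ is a local weak solution of \eqref{red}, and every solution $W$ of \eqref{red} with mass $M$ satisfies $\norm{W(t)-B_M(t)}_1\to0$ as $t\to\infty$. Moreover $F_M$ is non-decreasing in $M$, so that
\begin{equation}\label{iso}
\norm{F_M-F_{M'}}_1=|M-M'|.
\end{equation}
\end{prop}

For $p_j\equiv2$ this is the subject of \cite{FVV1,FVV2,FVV3}. We need it for general exponents and know of no reference, so we prove it in Section \ref{sec:active}. Our main results concern the case $n<N$.

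\subsection{Frozen directions}
\begin{theo}\label{thm:frozen}
Suppose that at least one direction is frozen, and let $u$ be a solution of mass $M$.
\begin{enumerate}
\item[(i)] As $t\to\infty$, the marginal $\mu(w,t):=\iint u(y,z,w,t)\,dy\,dz$ converges in $L^1$ to a function $\mu_\infty\ge0$ of integral $M$.
\item[(ii)] If no direction is critical, then
\[
\lim_{t\to\infty}\iint\big|u(y,w,t)-B_{\mu_\infty(w)}(y,t)\big|\,dy\,dw=0.
\]
\item[(iii)] As $u$ runs through the solutions of mass $M$, the limits $\mu_\infty$ form a dense subset of the non-negative functions in $L^1$ of integral $M$.
\end{enumerate}
\end{theo}
By (iii), the asymptotic profile is not determined by the mass, in contrast with the case $n=N$.

\subsection{Critical directions}
Suppose that $d\ge1$ and that $p_j=2$ in all critical directions. The corresponding part of the operator is then $\Delta_zu^\Lambda$. Set
\[
q:=1+\frac1S,\qquad b:=\frac1{2+d(q-1)},\qquad \gamma:=\int_{\R^n}F_1^\Lambda\,dy,
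\]
so that $\int F_M^\Lambda\,dy=\gamma M^q$. The Barenblatt solution of $\partial_\tau Z=\gamma\Delta Z^q$ in $\R^d$ is
\[
Z_M(z,\tau)=\tau^{-db}\Big(C_M-\frac{(q-1)b}{2q\gamma}\,\frac{|z|^2}{\tau^{2b}}\Big)_+^{1/(q-1)},
\]
where $C_M\geq0$ is chosen so that the mass is $M$. For $t>1$ we define
\begin{equation}\label{U}
\mathcal U_M(y,z,t):=B_{Z_M(z,\log t)}(y,t).
\end{equation}

\begin{theo}\label{thm:critical}
Suppose that $d\geq1$ and that $p_j=2$ in all critical directions. Let $u$ be a solution of mass $M$. If no direction is frozen, then $\norm{u(t)-\mathcal U_M(t)}_1\to0$ as $t\to\infty$. Otherwise, with $\mu_\infty$ from Theorem \ref{thm:frozen},
\[
\lim_{t\to\infty}\iiint\big|u(y,z,w,t)-\mathcal U_{\mu_\infty(w)}(y,z,t)\big|\,dy\,dz\,dw=0.
\]
\end{theo}
The profile $\mathcal U_M$ has height of order $t^{-\alpha}(\log t)^{-db/\kappa}$ and width of order $(\log t)^b$ in $z$. The proof has four stages.
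\begin{enumerate}
\item[1.] Bound the second moment in $z$ by $c(\log t)^{2b}$.
\item[2.] Deduce that the rescaled solutions are compact at most times.
\item[3.] Show that at these times each slice $z=\mathrm{const}$ is close to a Barenblatt solution of \eqref{red}.
\item[4.] Identify the equation satisfied by the mass of the slices, and pass from most times to all times.
\end{enumerate}

\begin{cor}
Let $m_j>0$ and $\sum_j(1-m_j)_+<2$, and define $\Lambda$ by $\sum_j(\Lambda-m_j)_+=2$. Then the large-time profile of every solution of $\partial_tu=\sum_j\partial_j^2u^{m_j}$ is given by Proposition \ref{prop:active}, Theorem \ref{thm:frozen}(ii) or Theorem \ref{thm:critical}. In the last case $q=1+2/n$ and $b=n/(2n+2d)$.
\end{cor}

For example, consider $\partial_tu=\partial_1^2u+\partial_2^2u^m$ in the plane, and let $\Gamma$ be the one-dimensional heat kernel. If $m>3$, the profile is $\Gamma(x_1,t)\mu_\infty(x_2)$. If $m=3$, it is $\Gamma(x_1,t)Z_M(x_2,\log t)$, where $\partial_\tau Z=(4\sqrt3\,\pi)^{-1}\partial_2^2Z^3$.

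\begin{rem}\label{rem:open}
Suppose that a critical direction has $p_j\ne2$. A formal computation of the flux through a slice then produces the coefficient $\int|\partial_MF_M^{m_j}|^{p_j-1}dy$. For large $p_j$ this integral can diverge at the free boundary. We make no claim about the profile in this case, although Theorem \ref{thm:frozen}(i) and (iii) still apply.
\end{rem}

\section{Preliminaries}\label{sec:prel}
\subsection{Notation}
The letter $c$ denotes positive constants which may change from line to line, and $p_j'$ is the conjugate exponent of $p_j$. We put
\[
u_\theta:=\max\{u,\theta\},\qquad H_\delta(s):=\min\{1,s_+/\delta\},\qquad G_\delta(s):=\int_0^sH_\delta.
\]
If $u$ is a local weak solution and $\theta>0$, the chain rule gives $\partial_ju_\theta\in L^{p_j}_\loc$ and $A[u_\theta]=\chi_{\{u>\theta\}}A[u]$. This defines $\partial_ju$ on $\{u>0\}$. On that set
\[
A_j[u]=a_j(u)|\partial_ju|^{p_j-2}\partial_ju,\quad\text{where } a_j(s):=(m_js^{m_j-1})^{p_j-1},
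\]
and we write $D_j[u]:=A_j[u]\,\partial_ju\ge0$. On $\{u=0\}$ we have $A[u]=0$ a.e., and every expression containing $D_j[u]$ is taken to be zero there.

We fix $0<r<\min\{\Lambda-1,m_1,\dots,m_N\}$ and put $\ell_j:=\lambda_j-r(p_j-1)>0$. We take $r$ and $\eps_0>0$ so small that
\begin{gather}
\sum_j\frac{(1-\ell_j)_+}{p_j}<1,\qquad \ell_j>1\ \text{ whenever }\lambda_j>1,\notag\\
(1+\eps_0)\,\alpha\max\{\lambda_j-1,\ r(p_j-1)\}<1\quad\text{for }j\le n.\label{eps0}
\end{gather}
Choose $\beta_j>(1-\ell_j)_+/p_j$ with $\sum_j\beta_j\le1$, and $\eta\in C_c^\infty((-2,2);[0,1])$ with $\eta=1$ on $[-1,1]$. For $\rho\geq1$ the cut-off function
\[
\zeta_\rho(x):=\prod_j\eta(\rho^{-\beta_j}x_j)
\]
is supported in a box $Q_\rho$ with $|Q_\rho|\le4^N\rho$. Deleting non-active directions changes neither $\Lambda$ nor the admissibility of these choices. Thus whatever we prove for \eqref{eq} also applies to the equations obtained in that way.

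For $k,s>0$, equation \eqref{eq} is invariant under the scaling
\begin{equation}\label{scaling}
u\longmapsto k^{-1}u\big((s^{1/p_j}k^{\nu_j}x_j)_j,\ st\big).
\end{equation}
The choice $k=s^{-\alpha}$ gives $\mathcal R_su(x,t):=s^\alpha u((s^{\alpha_j}x_j)_j,st)$. This scaling preserves the mass if no direction is frozen.

\subsection{Algebraic identities}
A direct computation gives
\begin{equation}\label{alg1}
|\partial_ju^{m_j}|^{p_j}=m_ju^{m_j-r}\cdot u^{r-1}D_j[u],\qquad |A_j[u]|=c\,\big(u^{r-1}D_j[u]\big)^{1/p_j'}u^{\ell_j/p_j}.
\end{equation}
Next let $u$ and $v$ take values in a compact subset of $(0,\infty)$, on which each $a_j$ is Lipschitz and positive. With $U=u-v$ and $g_j=|\partial_ju|+|\partial_jv|$ we have
\begin{equation}\label{alg2}
A_j[u]-A_j[v]=\sigma_j\,g_j^{p_j-2}\partial_jU+\varrho_j,\qquad c^{-1}\le\sigma_j\le c,\quad|\varrho_j|\le c|U|g_j^{p_j-1}.
\end{equation}
Expressions containing $g_j^{p_j-2}$ are read as zero where $g_j=0$.

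\subsection{Time mollification}
The next lemma is a form of the convexity argument of \cite{AL,BS}.

\begin{lem}\label{lem:steklov}
In an open subset of $\R^{N+1}$, let $U\in L^\infty_\loc$ and $J_j\in L^{p_j'}_\loc$ satisfy $\partial_tU-\dv J\le\mathfrak m$, where $\mathfrak m$ is a non-negative Radon measure. Let $\Phi\in C^1(\R)$ be convex and non-decreasing. Let $\zeta\ge0$ be bounded and supported in a compact subset $K$, with $\partial_t\zeta\in L^1$. If $\varphi:=\zeta\Phi'(U)$ satisfies $\partial_j\varphi\in L^{p_j}$ for all $j$, then
\[
\iint\big(J\cdot\nabla\varphi-\Phi(U)\partial_t\zeta\big)\le\norm{\varphi}_\infty\,\mathfrak m(K).
\]
\end{lem}
\begin{proof}
Let $\varphi_h(t)=h^{-1}\int_t^{t+h}\varphi$, and let $K_h$ be the $2h$-neighbourhood of $K$. Testing with mollifications of $\varphi_h$ gives $\iint(J\cdot\nabla\varphi_h-U\partial_t\varphi_h)\le\norm{\varphi}_\infty\mathfrak m(K_h)$. By convexity,
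\[
-\iint U\partial_t\varphi_h=\iint\frac{U(t)-U(t-h)}h\,\zeta(t)\Phi'(U(t))\ge-\iint\Phi(U(t))\frac{\zeta(t+h)-\zeta(t)}h.
\]
Now let $h\to0$.
\end{proof}

\section{Flux estimate and comparison principle}\label{sec:flux}
We begin with the estimate obtained by testing with a small power.

\begin{lem}\label{lem:energy}
Let $u$ be a local weak solution in $\Omega\times I$.
\begin{enumerate}
\item[(i)] Let $P=\max_jp_j$ and $\zeta\in C_c^\infty(\Omega;[0,1])$. For a.e. $t_1<t_2$,
\[
\sum_j\int_{t_1}^{t_2}\!\!\int\zeta^Pu^{r-1}D_j[u]\le c\int\zeta^Pu(t_1)^{1+r}+c\sum_j\int_{t_1}^{t_2}\!\!\int u^{r+\lambda_j}|\partial_j\zeta|^{p_j}.
\]
\item[(ii)] The distribution $\mathfrak m_\theta[u]:=\dv A[u_\theta]-\partial_tu_\theta$ is a non-negative Radon measure. For every compact set $K$ we have $\mathfrak m_\theta[u](K)\to0$ as $\theta\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Phi$ be convex and zero on $(-\infty,\theta]$, with $\Phi'$ locally Lipschitz and piecewise $C^1$. For non-negative Lipschitz functions $\phi$ of compact support, Lemma \ref{lem:steklov} gives
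\begin{equation}\label{entropy}
\iint\Big(\phi\,\Phi''(u)\sum_jD_j[u]+\Phi'(u)A[u]\cdot\nabla\phi-\Phi(u)\partial_t\phi\Big)\le0.
\end{equation}
For (i), take $\Phi'(s)=(s_+^r-\theta^r)_+$, and let $\phi$ approximate $\zeta^P\chi_{(t_1,t_2)}$. By \eqref{alg1} and Young's inequality,
\[
u^r|A_j[u]|\zeta^{P-1}|\partial_j\zeta|\le\eps\,\zeta^Pu^{r-1}D_j[u]+c_\eps u^{r+\lambda_j}|\partial_j\zeta|^{p_j}.
\]
We use this on $\{u>\theta\}$, absorb the first term and let $\theta\to0$.

For (ii), take $\Phi=G_\delta(\cdot-\theta)$, drop the first term of \eqref{entropy} and let $\delta\to0$. This shows that $\mathfrak m_\theta[u]\ge0$. As $\theta\to0$ we have $u_\theta\to u$ and $A[u_\theta]\to A[u]$ in $L^1_\loc$. Hence the non-negative measures $\mathfrak m_\theta[u]$ tend to zero as distributions.
\end{proof}

\begin{lem}\label{lem:kato}
Let $u,v$ be local weak solutions in $\Omega\times I$. For all $0\le\zeta\in C_c^\infty(\Omega\times I)$,
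\begin{equation}\label{kato}
\iint\Big(\chi_{\{u>v\}}(A[u]-A[v])\cdot\nabla\zeta-(u-v)_+\partial_t\zeta\Big)\le0.
\end{equation}
Suppose that $\Omega=\R^N$ and that $v$ is the reflection of $u$ in a hyperplane $\{x_j=a\}$. Then \eqref{kato} remains true if the integral is restricted to either side of the hyperplane.
\end{lem}
\begin{proof}
Put $U=u_\theta-v_\theta$ and $J=A[u_\theta]-A[v_\theta]$, so that $\partial_tU-\dv J\le\mathfrak m_\theta[v]$. Let $K$ be the support of $\zeta$, and let $g_j=|\partial_ju_\theta|+|\partial_jv_\theta|$. Lemma \ref{lem:steklov} with $\Phi=G_\delta$, together with \eqref{alg2}, gives
\begin{multline}\label{katodelta}
\frac1{c\delta}\sum_j\iint_{\{0<U<\delta\}}\zeta g_j^{p_j-2}|\partial_jU|^2+\iint\big(H_\delta(U)J\cdot\nabla\zeta-G_\delta(U)\partial_t\zeta\big)\\
\le c\sum_j\iint_{\{0<U<\delta\}}\zeta g_j^{p_j}+\norm{\zeta}_\infty\mathfrak m_\theta[v](K).
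\end{multline}
Here $c$ depends on $\theta$ but not on $\delta$. Drop the first term, let $\delta\to0$, and then let $\theta\to0$ using Lemma \ref{lem:energy}(ii). This proves \eqref{kato}.

In the case of a reflection, $U$ is odd with respect to the hyperplane and has zero trace on it. If $\Sigma$ is one of the two half-spaces, then $\zeta\chi_\Sigma H_\delta(U)$ has the regularity required in Lemma \ref{lem:steklov}. The same proof therefore applies with $\zeta\chi_\Sigma$ in place of $\zeta$.
\end{proof}

\begin{lem}[Flux estimate]\label{lem:flux}
Let $u$ be a solution and $0<t_1<t_2$. Then
\begin{equation}\label{global}
\sum_j\int_{t_1}^{t_2}\!\!\int_{\R^N}u^{r-1}D_j[u]\le c\int u(t_1)^{1+r},
\end{equation}
and for every measurable $Q\subset\R^N$,
\begin{equation}\label{flux}
\int_{t_1}^{t_2}\!\!\int_Q|A_j[u]|\le c\Big(\int u(t_1)^{1+r}\Big)^{1/p_j'}\Big(\int_{t_1}^{t_2}\!\!\int_Qu^{\ell_j}\Big)^{1/p_j}.
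\end{equation}
In particular, $A_j[u]\in L^1(\R^N\times(t_1,t_2))$ if $\lambda_j>1$. For every $j$,
\begin{equation}\label{noflux}
\lim_{\rho\to\infty}\int_{t_1}^{t_2}\!\!\int|A_j[u]|\,|\partial_j\zeta_\rho|=0.
\end{equation}
\end{lem}
\begin{proof}
On $[t_1,t_2]$ the solution is bounded in $L^1\cap L^\infty$. Hence $u^{r+\lambda_j}\le cu^{\ell_j}$, and $\int_{Q_\rho}u^{\ell_j}\le c\rho^{(1-\ell_j)_+}$ by H\"older's inequality. With $\zeta=\zeta_\rho$, the last term in Lemma \ref{lem:energy}(i) is at most $c\sum_j\rho^{(1-\ell_j)_+-p_j\beta_j}$, which tends to zero. This gives \eqref{global}. Then \eqref{flux} follows from \eqref{alg1} and H\"older's inequality. By \eqref{flux}, the integral in \eqref{noflux} is at most $c\rho^{(1-\ell_j)_+/p_j-\beta_j}$.
\end{proof}

\begin{cor}\label{cor:basic}
Let $u$ and $v$ be solutions.
\begin{enumerate}
\item[(i)] The mass of $u$ is constant, and $\int(u-v)_+(t)\,dx$ is non-increasing in $t$.
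\item[(ii)] For $\Phi$ as in \eqref{entropy} and $0<t_1<t_2$,
\[
\int\Phi(u(t_2))+\sum_j\int_{t_1}^{t_2}\!\!\int\Phi''(u)D_j[u]\le\int\Phi(u(t_1)).
\]
Consequently $\norm{u(t)}_s$ is non-increasing in $t$ for $1\le s\le\infty$.
\item[(iii)] Let $\bar x$ be the reflection of $x$ in $\{x_j=a\}$. If $u_0(x)\le u_0(\bar x)$ on one side of this hyperplane, then $u(x,t)\le u(\bar x,t)$ on that side for all $t$.
\end{enumerate}
\end{cor}
\begin{proof}
Use $\zeta_\rho$ times a function of time in the weak formulation, in Lemma \ref{lem:kato} and in \eqref{entropy}. Then let $\rho\to\infty$ using \eqref{noflux}.
\end{proof}

\begin{cor}\label{cor:flux}
Let $u$ be a solution of mass $M>0$, and let $t,s,K>0$. If $\lambda_j>1$ and $\norm{u(t)}_\infty\le K$, then
\begin{equation}\label{flux1}
\int_t^{t+s}\!\!\int_{\R^N}|A_j[u]|\le cM(sK^{\lambda_j-1})^{1/p_j}.
\end{equation}
If $x_j$ is active, $\int u(t)^\Lambda\le MK^{\Lambda-1}$ and $|Q|<\infty$, then
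\begin{equation}\label{flux2}
\int_t^{t+s}\!\!\int_Q|A_j[u]|\le cM(sK^{\lambda_j-1})^{1/p_j}\big(K|Q|/M\big)^{(1-\ell_j)_+/p_j}.
\end{equation}
The constants depend only on the exponents.
\end{cor}
\begin{proof}
By interpolation and Corollary \ref{cor:basic}(ii), the bound $\int u^e\le MK^{e-1}$ holds from time $t$ on. It holds for all $e\geq1$ in the first case, and for $1\le e\le\Lambda$ in the second. If $\ell_j<1$ we use $\int_Qu^{\ell_j}\le M^{\ell_j}|Q|^{1-\ell_j}$ instead. Insert these bounds in \eqref{flux}.
\end{proof}

\section{Decay and compactness}\label{sec:decay}
\subsection{Boundedness}
Put $S_N=\sum_{j\le N}1/p_j$ and $\kappa_N=1+\sum_{j\le N}\nu_j$. By \eqref{H}, $\kappa_N>0$.

\begin{lem}\label{lem:smooth}
Every solution of mass $M$ satisfies $\norm{u(t)}_\infty\le c(Mt^{-S_N})^{1/\kappa_N}$, where $c$ depends only on the exponents. In particular, a solution $W$ of \eqref{red} with mass $M$ satisfies $\norm{W(t)}_\infty\le cM^{1/\kappa}t^{-\alpha}$.
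\end{lem}
\begin{proof}
We claim that there is $\eps_1>0$ such that $u(0)\le2$ and $M\le\eps_1$ imply $u(1)\le1$. Let $k_i=1-2^{-i-1}$, $t_i=1-2^{-i}$ and $Y_i=\int(u(t_i)-k_i)_+^2$. The coefficients $a_j$ are bounded below on $[\frac12,2]$. So by Corollary \ref{cor:basic}(ii) there is $t\in(t_i,t_{i+1})$ with
\[
\sum_j\int|\partial_j(u(t)-k_i)_+|^{p_j}\le c2^iY_i.
\]
The set $E=\{u(t)>k_{i+1}\}$ has $|E|\le4^{i+2}Y_i$. Since $s\le1+s^{p_j}$, the function $f=(u(t)-k_{i+1})_+$ satisfies $\norm{\nabla f}_1\le c4^iY_i$. The Sobolev inequality in $W^{1,1}$ now gives
\[
Y_{i+1}\le2\norm{f}_1\le c|E|^{1/N}\norm{\nabla f}_1\le c\,16^iY_i^{1+1/N}.
\]
As $Y_0\le2\eps_1$, we get $Y_i\to0$ if $\eps_1$ is small. This proves the claim.

The scaling \eqref{scaling} multiplies the mass by $k^{-\kappa_N}s^{-S_N}$. Hence a bound $u\le2k$ improves to $u\le k$ after the time $(Mk^{-\kappa_N}/\eps_1)^{1/S_N}$. Start at an arbitrarily small positive time and sum over $k=2^iK$, $i\ge0$. We find that $u(t)\le K$ as soon as $t>c(MK^{-\kappa_N})^{1/S_N}$.
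\end{proof}

\subsection{Comparison with lower-dimensional solutions}
In this subsection we split $x=(x',x'')$, where $x''$ consists of non-active variables. The \emph{$x'$-equation} is \eqref{eq} with the directions $x''$ deleted, and $A''$ denotes the deleted components of $A$.

\begin{lem}\label{lem:weighted}
Let $u$ be a solution of \eqref{eq} and $W$ a solution of the $x'$-equation. Let $\phi=\phi(x'')\ge0$ be smooth, with $\phi$ and $\nabla\phi$ bounded. For $0<t_1<t_2$,
\begin{equation}\label{weighted}
\int\phi\,(u-W)_+\,dx\,\Big|_{t_1}^{t_2}\le-\int_{t_1}^{t_2}\!\!\int\chi_{\{u>W\}}A''[u]\cdot\nabla\phi.
\end{equation}
If $\phi$ has compact support, then also $\int\phi|u-W|\,dx\big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\int|A''[u]||\nabla\phi|$.
\end{lem}
\begin{proof}
As a function of $(x,t)$, $W$ is a local weak solution of \eqref{eq} with $A''[W]=0$. First let $\phi$ have compact support. Apply \eqref{kato} to the pairs $(u,W)$ and $(W,u)$, with the spatial weight $\phi(x'')\zeta_\rho(x')$. This weight is supported in a set of measure at most $c\rho$. By \eqref{flux} for $u$ and \eqref{noflux} for $W$, the terms containing derivatives of $\zeta_\rho$ vanish as $\rho\to\infty$. Both claims follow. For general $\phi$ we obtain \eqref{weighted} by truncating $\phi$, since $(u-W)_+\le u$ and $A''[u]$ is integrable.
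\end{proof}

Take $x'=y$ and $\phi=1$. If $u_0(x)\le W_0(y)$, then $u$ stays below the solution of \eqref{red} with datum $W_0$. Therefore
\begin{equation}\label{decay}
\norm{u(t)}_\infty\le\min\big\{\norm{u_0}_\infty,\ c\norm{W_0}_{L^1(\R^n)}^{1/\kappa}\,t^{-\alpha}\big\}.
\end{equation}
This applies whenever $u_0$ is bounded and has compact support.

The next lemma compares $u$ with the evolution of its slices. We use the modulus
\[
\omega(f,\delta):=\sup_{|h|\le\delta}\norm{f(x',x''+h)-f(x',x'')}_{L^1(\R^N)}.
\]
By Corollary \ref{cor:basic}(i), $\omega(u(t),\delta)$ is non-increasing in $t$.

\begin{lem}\label{lem:slices}
Let $u$ be a solution and $T>0$. For a.e. $x''$, let $\tilde u(\cdot,x'',t)$, $t\ge T$, be the solution of the $x'$-equation which equals $u(\cdot,x'',T)$ at time $T$. Then for all $t\ge T$ and $\delta>0$,
\[
\norm{u(t)-\tilde u(t)}_1\le2\omega(u(T),\delta)+\frac c\delta\int_T^t\!\!\int|A''[u]|.
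\]
\end{lem}
\begin{proof}
Let $\phi_\delta$ be a standard mollifier in $x''$. Apply the second claim of Lemma \ref{lem:weighted} with $W=\tilde u(\cdot,\xi,\cdot)$ and $\phi=\phi_\delta(\cdot-\xi)$, and integrate in $\xi$. This gives
\[
\iint\phi_\delta(x''-\xi)\,|u(x',x'',t)-\tilde u(x',\xi,t)|\,dx\,d\xi\le\omega(u(T),\delta)+\frac c\delta\int_T^t\!\!\int|A''[u]|.
\]
The $x'$-equation is a contraction in $L^1$. So replacing $\tilde u(x',\xi,t)$ by $\tilde u(x',x'',t)$ costs at most $\omega(u(T),\delta)$.
\end{proof}

\subsection{Compactness}
\begin{lem}\label{lem:compact}
Suppose that no direction is frozen and that $p_j=2$ in all critical directions. Let $u_0$ be bounded with compact support and mass $M>0$. Let $T_l,k_l,R_l>0$ satisfy $k_l^\kappa R_l^d=1$ and $L_{l,j}:=T_l^{\alpha_j}k_l^{\nu_j}\to\infty$ for $j\le n$. Assume that for some constant $C$,
\begin{equation}\label{hyp}
t\int u(t)^\Lambda\le Ck_l^{\Lambda-1}(T_l/t)^{\eps_0}\quad\text{for }0<t\le T_l.
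\end{equation}
If $d\ge1$, assume also that $R_l\to\infty$ and $\int_0^{T_l}\!\int u^\Lambda\le CR_l^2$. Then a subsequence of
\[
f_l(y,z):=k_l^{-1}T_l^\alpha\,u\big((L_{l,j}y_j)_j,\ R_lz,\ T_l\big)
\]
converges in $L^1$ to a separately decreasing function.
\end{lem}
\begin{proof}
The functions $f_l$ have mass $M$, and $\int f_l^\Lambda\le C$. We show that they are tight, dropping the index $l$. Put
\[
K=(C/M)^\alpha kT^{-\alpha},\qquad K_t=K(T/t)^{(1+\eps_0)\alpha}.
\]
Then \eqref{hyp} says that $\int u(t)^\Lambda\le MK_t^{\Lambda-1}$. Let $\zeta(y,z)=\zeta_\rho((y_j/L_j)_j,z/R)$. Its support $Q$ satisfies $K|Q|\le c\rho k^\kappa R^d=c\rho$. For $j\le n$, estimate \eqref{flux2} gives
\[
\int_t^{2t}\!\!\int_Q|A_j[u]|\le cL_j\,\rho^{(1-\ell_j)_+/p_j}(t/T)^{\vartheta_j},\qquad p_j\vartheta_j=1-(1+\eps_0)\alpha\max\{\lambda_j-1,r(p_j-1)\}.
\]
By \eqref{eps0} we have $\vartheta_j>0$, so these bounds can be summed over $t=2^{-i}T$, $i\geq1$.

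For large $l$ and all $\rho\geq1$, we have $\zeta=1$ on the support of $u_0$. Test the equation with $\zeta$, and integrate by parts a second time in $z$. This yields
\[
M-\int f_l\,\zeta_\rho\le c\sum_{j\le n}\rho^{(1-\ell_j)_+/p_j-\beta_j}+c\sum_{j>n}\rho^{-2\beta_j}.
\]
The right-hand side tends to zero as $\rho\to\infty$, which proves tightness.

Fix $a>0$. By Corollary \ref{cor:basic}(iii), for large $l$ and every $a'\geq a$, the function $f_l$ lies below its reflection in $\{x_j=\pm a'\}$ on the side away from the origin. In particular, on any compact box inside an open orthant, $f_l$ is eventually monotone in each variable, and hence bounded in $BV$. Together with tightness and the $L^\Lambda$ bound, this gives compactness in $L^1$. The reflection inequalities pass to the limit for all $a>0$, so the limit is separately decreasing.
\end{proof}

\section{Active directions}\label{sec:active}
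In this section we prove Proposition \ref{prop:active}. We work with \eqref{red} and write $N=n$. For $0\le f\in L^1$, let $v$ be the solution with $v(1)=f$, and put
\[
\mathcal T_sf:=(\mathcal R_sv)(1),\qquad s\ge1.
\]
These maps preserve order and mass, are contractions in $L^1$, and satisfy $\mathcal T_s\mathcal T_{s'}=\mathcal T_{ss'}$.

Let $u_0$ be bounded with compact support and mass $M>0$. Let $\mathcal K$ be the set of limit points of $\mathcal T_su(1)$ in $L^1$ as $s\to\infty$. Lemma \ref{lem:smooth} shows that Lemma \ref{lem:compact} applies with $k_l=1$. Hence the orbit is precompact, $\mathcal K$ is non-empty and compact, and $\mathcal T_s\mathcal K=\mathcal K$. The elements of $\mathcal K$ are uniformly bounded and separately decreasing, and have mass $M$.

\subsection{Construction of the profile}
Let $F$ be the infimum of a countable dense subset of $\mathcal K$. Then $F$ is bounded and separately decreasing, and $F\le f$ for all $f\in\mathcal K$.

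We check that $F\neq0$. There is $\eps>0$ such that every $f\in\mathcal K$ has mass at least $M/2$ in the set where $\eps<|y_j|<1/\eps$ for all $j$. By monotonicity, all $f\in\mathcal K$ have a common positive lower bound on $(-\eps,\eps)^n$.

Since $\mathcal T_s\mathcal K=\mathcal K$ and $\mathcal T_s$ preserves order, we have $\mathcal T_sF\le F$. The two sides have the same mass, so $\mathcal T_sF=F$. Thus $t^{-\alpha}F((t^{-\alpha_j}y_j)_j)$ solves \eqref{red} for $t>1$, and by scaling for all $t>0$. Applying \eqref{scaling} with $s=1$ produces the family $F_M$, $B_M$. The map $M\mapsto F_M$ is continuous into $L^1$, and $\norm{F_M}_\infty$ is strictly increasing in $M$.

\subsection{Persistence of strict order}
No strong comparison principle is available for these equations. The following lemma takes its place.

\begin{lem}\label{lem:persist}
Let $B=B_{M'}$ with $M'>0$. Let $v$ be a solution for $t\geq1$ such that every $v(t)$ is separately decreasing. Let $U=v-B$ or $U=B-v$, and suppose that $\int U_+(t)\,dy$ is a positive constant. Then there are a time $t_0$ and a set $E\subset\R^n$ of positive measure such that $U(t)\ge0$ a.e. in $E$ for all $t>t_0$.
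\end{lem}
\begin{proof}
Write $\chi=\chi_{\{U>0\}}$, and let $J=\pm(A[v]-A[B])$ with the same sign as in $U$. By Lemma \ref{lem:kato}, $\dv(\chi J)-\partial_tU_+$ is a non-negative measure. By \eqref{noflux} and the hypothesis, its total mass is zero. Thus
\begin{equation}\label{exact}
\partial_tU_+=\dv(\chi J).
\end{equation}
Up to a null set, $\{F_{M'}>0\}$ is the union of the open boxes centred at the origin on which $F_{M'}$ has a positive lower bound. Let $\mathcal P\subset\R^n\times(1,\infty)$ be the corresponding open set for $B$. If $(y,t)\in\mathcal P$, then $(y,t')\in\mathcal P$ for all $t'>t$.

\emph{Step 1: $\chi=1$ on a subset of $\mathcal P$ of positive measure.} This is clear if $U=B-v$. Let $U=v-B$ and suppose that the claim fails. For a.e. $t$ we then have $v\le B$ on $\{B>0\}$, while $v>0=B$ on a set of positive measure. So there are a centred box $Q$ and $\eps>0$ such that $v\ge\eps$ on $Q$ and $|Q\cap\{B=0\}|>0$. The function $\min\{\max\{B,\eps/2\},\eps\}$ then takes exactly two values on $Q$. This is impossible for a function in $W^{1,1}(Q)$.

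\emph{Step 2: a logarithmic estimate.} Write $y=(\check y,\hat y)$, where $\check y$ collects the variables with $p_j<2$. Fix $\theta\in(0,1)$ and a smooth $\psi$ with values in $[0,1]$, such that $\psi=0$ on $[0,2\theta]$ and $\psi=1$ on $[3\theta,\infty)$. Let $\phi=\phi(\hat y,t)$ be smooth with compact support in $\{t>1\}$, and put $\xi=\phi\,\psi(B)$.

We have $\partial_t\xi\in L^1$. Indeed, $t\,\partial_tB=-\alpha B-\sum_j\alpha_jy_j\partial_jB$ on $\{B>\theta\}$, and $\int|y_j\partial_jB_{}|\,dy\le\int B\,dy$ by monotonicity. For small $\eps>0$ define
\[
L_\eps(s):=\frac1{|\log\eps|}\int_0^s\Big(\frac1{\sigma+\eps}-\frac1{\theta+\eps}\Big)_+d\sigma,\qquad s\ge0.
\]
These functions are concave, uniformly bounded and constant on $[\theta,\infty)$. As $\eps\to0$ they converge to $\chi_{(0,\infty)}$.

On $\{B>2\theta\}$, neither $L_\eps(U_+)$ nor $L_\eps'(U_+)$ changes if $v$ is replaced by $v_\theta$. So both have spatial derivatives there. Let $X$ be the set where $B>2\theta$ and $0<U<\theta$, restricted to a compact time interval containing the support of $\phi$. Then $|X|<\infty$ and $v>\theta$ on $X$. By \eqref{global}, $g_j:=|\partial_jv|+|\partial_jB|$ belongs to $L^{p_j}(X)$.

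In view of \eqref{exact}, we may apply Lemma \ref{lem:steklov} to $-U_+$. We take $\Phi(s)=-L_\eps(-s)$, extended linearly to $s>0$, and $\zeta=\xi^2\zeta_\rho$. The result is
\[
\iint\zeta_\rho L_\eps(U_+)\partial_t\xi^2+\frac1{|\log\eps|}\iint_X\zeta_\rho\xi^2\frac{J\cdot\nabla U}{(U+\eps)^2}\le\frac1{|\log\eps|}\sum_j\iint_X\frac{|J_j|\,|\partial_j(\xi^2\zeta_\rho)|}{U+\eps}.
\]
Insert \eqref{alg2}, use Young's inequality, and let $\rho\to\infty$ by means of \eqref{noflux}. This gives
\begin{multline}\label{log}
\iint L_\eps(U_+)\partial_t\xi^2+\frac1{c|\log\eps|}\sum_j\iint_X\xi^2g_j^{p_j-2}\frac{|\partial_jU|^2}{(U+\eps)^2}\\
\le\frac c{|\log\eps|}\sum_j\iint_X\big(g_j^{p_j}+g_j^{p_j-2}|\partial_j\xi|^2\big),
\end{multline}
with $c$ independent of $\eps$. The last integral is finite. If $p_j<2$, then $\phi$ does not depend on $y_j$, so $|\partial_j\xi|\le cg_j$. If $p_j\geq2$, then $|\partial_j\xi|\le c(1+g_j)$. Letting $\eps\to0$ in \eqref{log}, we obtain
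\begin{equation}\label{mono}
\iint\chi\,\partial_t\xi^2\le0.
\end{equation}

\emph{Step 3: $\chi$ is non-decreasing in time in $\mathcal P$.} By \eqref{log}, the sum on its left-hand side is at most $c|\log\eps|$. For $p_j<2$, the Cauchy--Schwarz inequality therefore gives
\[
\iint|\xi|\,|\partial_jL_\eps(U_+)|\le c|\log\eps|^{-1/2}\Big(\iint_Xg_j^{2-p_j}\Big)^{1/2}\longrightarrow0.
\]
We can arrange that $\xi=1$ near any given point of $\mathcal P$. Hence $\partial_j\chi=0$ in $\mathcal P$ whenever $p_j<2$. The $\check y$-sections of $\mathcal P$ are unions of centred boxes, so $\chi=\hat\chi(\hat y,t)$ a.e. in $\mathcal P$ for some function $\hat\chi$.

Put $\Psi(\hat y,t)=\int\psi(B)^2\,d\check y$. For a.e. $\hat y$ this function is locally absolutely continuous in $t$. By \eqref{mono}, for a.e. $\hat y$ we have $\int\hat\chi\,\partial_t(\varphi\Psi)\,dt\le0$ for all $0\le\varphi\in C_c^\infty((1,\infty))$. On any interval where $\Psi>0$ we may, by density, replace $\varphi$ with $\varphi/\Psi$. So $\hat\chi(\hat y,\cdot)$ is essentially non-decreasing on such an interval. Letting $\theta\to0$ along a sequence proves the claim.

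By Steps 1 and 3 there are $E$ and $t_0$ such that $U>0$ a.e. in $E\times(t_0,\infty)$. The lemma follows by continuity in time.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:active}]
We keep $u_0$ and $\mathcal K$ as above, and show that $\mathcal K=\{F_M\}$. For each $M'>0$, the distance $\norm{\mathcal T_su(1)-F_{M'}}_1$ is non-increasing in $s$. So $\norm{f-F_{M'}}_1$ has the same value $\mathrm d(M')$ for all $f\in\mathcal K$. If $v$ is the solution with $v(1)=f\in\mathcal K$, then for all $t\geq1$,
\[
\int(v-B_{M'})_\pm(t)\,dy=\tfrac12\big(\mathrm d(M')\pm(M-M')\big).
\]
Suppose that $\mathrm d(M)>0$. By continuity there are $M_-<M<M_+$ with $\mathrm d(M_\pm)>|M-M_\pm|$. Put $h_\pm=\norm{F_{M_\pm}}_\infty$, so that $h_-<h_+$.

Take $f\in\mathcal K$ and apply Lemma \ref{lem:persist} to $B_{M_-}-v$. For large $t$ we have $v(t)\le h_-t^{-\alpha}$ on a fixed set of positive measure. By monotonicity the same bound holds on the set where $|y_j|\ge R$ for all $j$, for some fixed $R$. Since all $\alpha_j$ are positive, every limit point of $\mathcal T_sf$ as $s\to\infty$ is bounded by $h_-$.

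Let $\tilde f\in\mathcal K$ be such a limit point, and let $\tilde v$ be the solution with $\tilde v(1)=\tilde f$. Each $\mathcal T_t\tilde f$ is again a limit point, so $t^\alpha\tilde v(t)\le h_-$ for all $t\ge1$. Now apply Lemma \ref{lem:persist} to $\tilde v-B_{M_+}$. For large $t$ we get
\[
h_-\geq t^\alpha\tilde v(y,t)\ge F_{M_+}\big((t^{-\alpha_j}y_j)_j\big)
\]
on a fixed bounded set of positive measure. As $F_{M_+}$ is separately decreasing, the right-hand side tends to $h_+$ there. This contradiction shows that $\mathrm d(M)=0$.

We have proved convergence for bounded data of compact support. It extends to all data by contraction and the continuity of $M\mapsto F_M$. Applying it to two ordered data shows that $F_M\le F_{M'}$ for $M<M'$.
\end{proof}

\section{Frozen directions}\label{sec:frozen}
In this section we take $x'=(y,z)$ and $x''=w$. We first prove parts (i) and (iii) of Theorem \ref{thm:frozen}.

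Let $u_0$ be bounded with compact support. By \eqref{decay} we have $\norm{u(t)}_\infty\le C(t+T_0)^{-\alpha}$ with $T_0=1$ and some constant $C$. Apply \eqref{flux1} on the intervals where $t+T_0$ doubles. In the frozen directions $\alpha_j<0$, so the resulting geometric series converges:
\[
\int_T^\infty\!\!\int|A_j[u]|\le c\sum_{i\ge0}\big(2^i(T+T_0)\big)^{\alpha_j}\le c(T+T_0)^{-a},\qquad a:=\min_{j>n+d}|\alpha_j|>0.
\]
Here $c$ depends only on $C$, $M$ and the exponents. Let $\tilde u$ be as in Lemma \ref{lem:slices}. The marginal of $\tilde u(t)$ is $\mu(T)$, by conservation of mass in each slice. Hence for $t\geq T$,
\begin{equation}\label{freeze}
\norm{\mu(t)-\mu(T)}_1\le\norm{u(t)-\tilde u(t)}_1\le2\omega(u_0,\delta)+c\,\delta^{-1}(T+T_0)^{-a}.
\end{equation}
The right-hand side is small if we first take $\delta$ small and then $T$ large. So $\mu(t)$ converges in $L^1$. For each $t$ the map $u_0\mapsto\mu(t)$ is a contraction in $L^1$, and (i) follows for all data.

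For (iii), let $\mu_0\ge0$ be bounded with compact support and integral $M$. Let $g$ be a bounded, compactly supported probability density in $(y,z)$. For $T_0\geq1$ take
\[
u_0(x)=T_0^{-\alpha}g\big((T_0^{-\alpha_j}y_j)_j,z\big)\,\mu_0(w).
\]
By \eqref{decay}, $\norm{u(t)}_\infty\le C(t+T_0)^{-\alpha}$ with $C$ independent of $T_0$. Also $\omega(u_0,\delta)$ is the $L^1$ modulus of continuity of $\mu_0$. Let $T\to0$ and $t\to\infty$ in \eqref{freeze}. We see that $\mu_\infty\to\mu_0$ as $T_0\to\infty$, which proves (iii).

Part (ii) follows from Proposition \ref{prop:active} and the next result, applied with $\mathcal V_M=B_M$.

\begin{prop}\label{prop:reduce}
Let $\mathcal V_M(x',t)$, $M\geq0$, be functions with $\mathcal V_0=0$ and $\norm{\mathcal V_M(t)-\mathcal V_{M'}(t)}_1=|M-M'|$. Suppose that every solution $W$ of the $x'$-equation with mass $M$ satisfies $\norm{W(t)-\mathcal V_M(t)}_1\to0$ as $t\to\infty$. Then every solution $u$ of \eqref{eq} satisfies
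\[
\lim_{t\to\infty}\iint\big|u(x',w,t)-\mathcal V_{\mu_\infty(w)}(x',t)\big|\,dx'\,dw=0.
\]
\end{prop}
\begin{proof}
By contraction we may assume that $u_0$ is bounded with compact support. The hypothesis applies both to $W$ and to $W(\cdot+T)$, so $\norm{W(t+T)-W(t)}_1\to0$. It therefore also holds for solutions which start at time $T$. By dominated convergence in $w$,
\[
\iint\big|\tilde u(x',w,t)-\mathcal V_{\mu(w,T)}(x',t)\big|\,dx'\,dw\to0\quad\text{as }t\to\infty.
\]
So the upper limit of the integral in the statement is at most twice the right-hand side of \eqref{freeze}. That quantity can be made arbitrarily small.
\end{proof}

\section{Critical directions}\label{sec:critical}
In this section we prove Theorem \ref{thm:critical}. The functions $Z_M$ are non-decreasing in $M$, so \eqref{iso} gives $\norm{\mathcal U_M(t)-\mathcal U_{M'}(t)}_1=|M-M'|$. By Proposition \ref{prop:reduce} we may thus assume that no direction is frozen. By contraction we may assume that $u_0$ is bounded with compact support and mass $M>0$. From now on $x'=y$ and $x''=z$, and constants may depend on $u_0$.

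\subsection{The second moment}
\begin{lem}\label{lem:moment}
There is $c_0>0$ such that for $R\ge1$ and $t\ge1$,
\begin{equation}\label{outer}
\int_{\{|z|>R\}\cap\{u(t)>c_0t^{-\alpha}R^{-d/\kappa}\}}u(t)^\Lambda\,dx\le c\,t^{-1}e^{-R/2}.
\end{equation}
Moreover, for $\tau\ge1$,
\begin{equation}\label{moment}
\int|z|^2u(e^\tau)\,dx+\int_0^{e^\tau}\!\!\int u^\Lambda\,dx\,dt\le c\,\tau^{2b}.
\end{equation}
\end{lem}
\begin{proof}
The left-hand sides are increasing in $u$. So we may replace $u_0$ by a multiple of the characteristic function of $\{|y|<R_0,\ |z|<R_0\}$. The equation is invariant under rotations in $z$. By uniqueness and Corollary \ref{cor:basic}(iii), $u$ is then radial and non-increasing in $z$.

Fix $t$ and $R$. Let $W$ be the solution of \eqref{red} whose value at time $t/2$ is the average of $u(y,\cdot,t/2)$ over the ball $\{|z|<R/2\}$. Then $u(t/2)\le W(t/2)$ for $|z|\ge R/2$. The mass of $W$ is at most $cR^{-d}$. By Lemma \ref{lem:smooth}, $2W(t)\le c_0t^{-\alpha}R^{-d/\kappa}$ for a suitable $c_0$.

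We use \eqref{weighted} with
\[
\phi(z)=\Big(1+e^{R-\sqrt{1+|z|^2}}\Big)^{-1}.
\]
This function satisfies $|\Delta\phi|\le c\phi$. Also $\phi\ge\frac12$ for $|z|\ge R$, and $\phi\le ce^{-R/2}$ for $|z|\le R/2$. Since $\chi_{\{u>W\}}A''[u]=\nabla_z(u^\Lambda-W^\Lambda)_+$, the right-hand side of \eqref{weighted} equals $\iint(u^\Lambda-W^\Lambda)_+\Delta\phi$. On $[t/2,t]$ we have $u^{\Lambda-1}\le c/t$ by \eqref{decay}, and so $(u^\Lambda-W^\Lambda)_+\le ct^{-1}(u-W)_+$. Gronwall's lemma now gives
\[
\int_{\{|z|>R\}}(u-W)_+(t)\,dx\le ce^{-R/2}.
\]
Where $u>2W$ we have $u^\Lambda\le ct^{-1}(u-W)_+$. This proves \eqref{outer}.

On the rest of $\{|z|>R\}$ we have $u^\Lambda\le ct^{-1}R^{-d(q-1)}u$, because $(\Lambda-1)/\kappa=q-1$. Therefore
\begin{equation}\label{outer2}
\int_{\{|z|>R\}}u(t)^\Lambda\,dx\le c\,t^{-1}R^{-d(q-1)}.
\end{equation}
Let $\phi=\phi(z)\geq0$ have bounded second derivatives. By \eqref{flux} and a truncation of $\phi$,
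\begin{equation}\label{virial}
\int\phi\,u(t)\,dx=\int\phi\,u_0\,dx+\int_0^t\!\!\int u^\Lambda\Delta\phi.
\end{equation}
Take $\phi=(|z|-R)_+^2$. Then $\Delta\phi\le2d\,\chi_{\{|z|>R\}}$ and $|z|^2\le2R^2+2\phi$. With \eqref{outer2} we obtain
\[
\int|z|^2u(e^\tau)\,dx\le cR^2+c\,\tau R^{-d(q-1)}.
\]
The choice $R=\tau^b$ bounds the first term in \eqref{moment}. The bound for the second term follows from \eqref{virial} with $\phi=|z|^2$.
\end{proof}

\subsection{Rescaling and good times}
We pass to self-similar variables in $y$ by setting $v(\tau):=(\mathcal R_{e^\tau}u)(1)$, that is,
\[
v(y,z,\tau)=e^{\alpha\tau}u\big((e^{\alpha_j\tau}y_j)_j,\ z,\ e^\tau\big).
\]
Since $\mathcal R_{e^s}u$ is a solution and $\mathcal R_{e^\tau}$ preserves the $L^1$ norm, Corollary \ref{cor:basic}(i) shows that for every $s\geq0$,
\begin{equation}\label{shift}
\tau\longmapsto\norm{v(\tau+s)-v(\tau)}_1\quad\text{is non-increasing.}
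\end{equation}
For $\Theta\ge1$ put $R=\Theta^b$ and $k=R^{-d/\kappa}$. Then $k^\kappa R^d=1$ and $k^{\Lambda-1}=R^2/\Theta$. Define
\[
V_\Theta(y,z,\sigma):=k^{-1}v\big((k^{\nu_j}y_j)_j,\ Rz,\ \Theta\sigma\big),\qquad \mu_\Theta:=\int V_\Theta\,dy,\qquad P_\Theta:=\int V_\Theta^\Lambda\,dy.
\]
Each $V_\Theta(\sigma)$ has mass $M$. By \eqref{virial} and \eqref{moment},
\begin{equation}\label{macro}
\partial_\sigma\mu_\Theta=\Delta P_\Theta,\qquad \int|z|^2\mu_\Theta(\sigma)\,dz+\int_0^\sigma\!\!\int P_\Theta\le c\,\sigma^{2b}\quad\text{for }\sigma\geq1/\Theta.
\end{equation}
Put $V_\infty(y,z,\sigma):=F_{Z_M(z,\sigma)}(y)$. The scaling laws of $F_M$ and $Z_M$ give
\[
\norm{u(e^\Theta)-\mathcal U_M(e^\Theta)}_1=\norm{V_\Theta(1)-V_\infty(1)}_1.
\]
We must show that this quantity tends to zero as $\Theta\to\infty$.

Estimate \eqref{moment} controls $\int u^\Lambda$ only on average in time, so we first select suitable times. Put
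\[
h(\tau):=e^\tau\int u(e^\tau)^\Lambda\,dx,\qquad h^*(\tau):=\int_0^\infty e^{-\eps_0s}h(\tau-s)\,ds.
\]
The function $e^{-\tau}h(\tau)$ is non-increasing. Hence for $s\geq0$,
\begin{equation}\label{maximal}
h(\tau-s)\le c\int_0^1h(\tau-s-s')\,ds'\le c\,e^{\eps_0s}h^*(\tau).
\end{equation}
Given $L\ge2$, we call $\sigma\in[1/L,L]$ \emph{$L$-good for $\Theta$} if $h^*(\Theta\sigma)\le L^3k^{\Lambda-1}$. By \eqref{moment} and $2b<1$,
\[
\int_0^Lh^*(\Theta\sigma)\,d\sigma\le c\,\Theta^{-1}(L\Theta)^{2b}\le cLk^{\Lambda-1}.
\]
So the $\sigma\in[1/L,L]$ which are not $L$-good form a set of measure at most $cL^{-2}$.

\subsection{Local equilibrium}
\begin{lem}\label{lem:equil}
Fix $L$. Let $\Theta_l\to\infty$, and let $\sigma_l$ be $L$-good for $\Theta_l$. Then $V_{\Theta_l}(\sigma_l)$ is precompact in $L^1$. Every limit point $f$ has the form $f(y,z)=F_{\mu_f(z)}(y)$, where $\mu_f=\int f\,dy$.
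\end{lem}
\begin{proof}
Put $T_l=e^{\Theta_l\sigma_l}$. By \eqref{maximal} and \eqref{moment}, the hypotheses of Lemma \ref{lem:compact} hold. This gives precompactness.

Suppose that $V_{\Theta_l}(\sigma_l)\to f$. For $s\ge0$ define $f^s(\cdot,z):=\mathcal T_{e^s}f(\cdot,z)$, where $\mathcal T$ is the rescaled flow of \eqref{red} from Section \ref{sec:active}. We claim that
\begin{equation}\label{fast}
V_{\Theta_l}(\sigma_l+s/\Theta_l)\to f^s\quad\text{in }L^1.
\end{equation}
By \eqref{decay} and \eqref{flux1}, $\int_{T_l}^{e^sT_l}\!\int|A''[u]|\le c(s)$. Apply Lemma \ref{lem:slices} with $T=T_l$ and $\delta R_l$ in place of $\delta$. Since \eqref{red} is invariant under \eqref{scaling}, we obtain
\[
\int\big\lVert V_{\Theta_l}(\cdot,z,\sigma_l+s/\Theta_l)-\mathcal T_{e^s}V_{\Theta_l}(\cdot,z,\sigma_l)\big\rVert_{L^1(\R^n)}\,dz\le2\omega\big(V_{\Theta_l}(\sigma_l),\delta\big)+\frac{c(s)}{\delta R_l}.
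\]
Letting $l\to\infty$ and then $\delta\to0$ proves \eqref{fast}.

By Proposition \ref{prop:active} and dominated convergence in $z$, we have $f^s\to F_{\mu_f}$ in $L^1$ as $s\to\infty$. On the other hand, \eqref{shift} and \eqref{fast} show that for all $s,s'\ge0$,
\[
\norm{f^{s'+s}-f^{s'}}_1=\lim_{\tau\to\infty}\norm{v(\tau+s)-v(\tau)}_1.
\]
The right-hand side does not depend on $s'$, and the left-hand side tends to zero as $s'\to\infty$. So both vanish. Taking $s'=0$ gives $f^s=f$ for all $s$, and hence $f=F_{\mu_f}$.
\end{proof}

By the lemma and \eqref{iso}, $\norm{V_\Theta(\sigma)-F_{\mu_\Theta(\sigma)}}_1\to0$ as $\Theta\to\infty$, uniformly over the $L$-good times. This norm never exceeds $2M$, and $L$ is arbitrary. Therefore
\begin{equation}\label{equil}
\int_{\sigma_1}^{\sigma_2}\norm{V_\Theta(\sigma)-F_{\mu_\Theta(\sigma)}}_1\,d\sigma\to0\quad\text{whenever }0<\sigma_1<\sigma_2.
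\end{equation}

\subsection{The limit equation}
We use two theorems of Dahlberg and Kenig on the equation $\partial_\sigma\mu=\gamma\Delta\mu^q$ with $q>1$. First, a non-negative distributional solution in $L^q_\loc$ has a continuous representative \cite{DK2}. Second, two continuous non-negative distributional solutions in $\R^d\times(0,T)$ which have the same initial trace coincide \cite{DK1}.

\begin{lem}\label{lem:limit}
If $0<\sigma_1<\sigma_2$, then $\int_{\sigma_1}^{\sigma_2}\norm{V_\Theta(\sigma)-V_\infty(\sigma)}_1\,d\sigma\to0$ as $\Theta\to\infty$.
\end{lem}
\begin{proof}
It suffices to show that every sequence $\Theta_l\to\infty$ has a subsequence with this property.

Fix $\sigma>0$. If $L$ is large, there are $L$-good times $\sigma_l\in[1/L,2/L]$ with $\sigma_l\le\sigma$. By Lemma \ref{lem:equil}, the functions $V_{\Theta_l}(\sigma_l)$ have a common $L^1$ modulus of continuity in $z$. This modulus persists up to time $\sigma$. Together with the moment bound in \eqref{macro}, it shows that $\mu_{\Theta_l}(\sigma)$ is precompact in $L^1(\R^d)$.

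By \eqref{macro}, for each $\phi\in C_c^\infty(\R^d)$ the functions $\sigma\mapsto\int\phi\,\mu_{\Theta_l}(\sigma)$ have locally uniformly bounded variation. Helly's theorem and a diagonal argument give a subsequence such that $\mu_{\Theta_l}(\sigma)\to\mu(\sigma)$ in $L^1(\R^d)$ for every $\sigma>0$. By \eqref{equil} and \eqref{iso},
\begin{equation}\label{Vconv}
V_{\Theta_l}\to F_\mu\quad\text{in }L^1\big(\R^{n+d}\times(\sigma_1,\sigma_2)\big)\text{ whenever }0<\sigma_1<\sigma_2.
\end{equation}
By Fatou's lemma and \eqref{macro}, $\gamma\mu^q=\int F_\mu^\Lambda\,dy$ is integrable on $\R^d\times(0,\sigma_2)$. Passing to a further subsequence, we may assume that $P_{\Theta_l}$ converges weakly to a Radon measure $P$ on $\R^d\times(0,\infty)$. Then $\partial_\sigma\mu=\Delta P$.

It remains to identify $P$. Let $\delta>0$, and use \eqref{outer} with $\delta R$ in place of $R$. For large $\Theta$ this gives
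\[
\int_{\{|z|>\delta\}\cap\{V_\Theta(\sigma)>c_0\delta^{-d/\kappa}\}}V_\Theta(\sigma)^\Lambda\le c\,k^{1-\Lambda}e^{-\delta R/2},
\]
and the right-hand side tends to zero. The function $s\mapsto s^\Lambda$ is Lipschitz on bounded intervals. So \eqref{Vconv} implies that $V_{\Theta_l}^\Lambda\to F_\mu^\Lambda$ in $L^1$ on $\{|z|>\delta\}\times(\sigma_1,\sigma_2)$. Hence
\[
P=\gamma\mu^q+\delta_0(z)\otimes\varpi
\]
for some measure $\varpi$ on $(0,\infty)$. Choose $\phi\in C_c^\infty(\R^d)$ with $\Delta\phi(0)=1$, and $\varphi\in C_c^\infty((0,\infty))$. Test the equation $\partial_\sigma\mu=\Delta P$ with $\eps^2\phi(z/\eps)\varphi(\sigma)$ and let $\eps\to0$. We find that $\int\varphi\,d\varpi=0$.

Thus $\mu$ is a non-negative distributional solution of $\partial_\sigma\mu=\gamma\Delta\mu^q$. It has mass $M$, and $\int|z|^2\mu(\sigma)\le c\sigma^{2b}$. So its initial trace is $M\delta_0$. By the two theorems quoted above, $\mu=Z_M$ a.e.
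\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Let $0<s<\frac14$. By \eqref{shift},
\begin{multline*}
\norm{V_\Theta(1)-V_\infty(1)}_1\le4\int_{1/2}^{3/4}\norm{V_\Theta(\sigma)-V_\Theta(\sigma-s)}_1\,d\sigma\\
+\norm{V_\Theta(1-s)-V_\infty(1-s)}_1+\norm{V_\infty(1-s)-V_\infty(1)}_1.
\end{multline*}
Average over $s\in(0,s_0)$ and let $\Theta\to\infty$. By Lemma \ref{lem:limit} and \eqref{iso},
\[
\limsup_{\Theta\to\infty}\norm{V_\Theta(1)-V_\infty(1)}_1\le2\sup_{\frac12\le\sigma\le1,\ 0<s<s_0}\norm{Z_M(\sigma)-Z_M(\sigma-s)}_1.
\]
The right-hand side tends to zero as $s_0\to0$, which completes the proof.
\end{proof}

\appendix
\section{Existence of solutions}\label{app}
Here we prove Proposition \ref{prop:wp}, using only Section \ref{sec:flux} and Lemma \ref{lem:smooth}. Uniqueness and conservation of mass are contained in Corollary \ref{cor:basic}.

\begin{lem}\label{lem:stable}
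If uniformly bounded local weak solutions $u_k$ converge a.e. to $u$, then $u$ is a local weak solution.
\end{lem}
\begin{proof}
Let $K$ be compact. By Lemma \ref{lem:energy}(i) and \eqref{alg1}, $\partial_ju_k^{m_j}$ is bounded in $L^{p_j}(K)$, and
\begin{equation}\label{small}
\iint_{K\cap\{u_k\le\theta\}}|\partial_ju_k^{m_j}|^{p_j}\le c\,\theta^{m_j-r}.
\end{equation}
In particular $\partial_ju^{m_j}\in L^{p_j}_\loc$.

Fix $\theta>0$. The measures $\mathfrak m_\theta[u_k]$ are locally bounded, uniformly in $k$, by their definition. Apply \eqref{katodelta} to the pairs $(u_k,u_l)$ and $(u_l,u_k)$. With $U=(u_k)_\theta-(u_l)_\theta$ we get
\[
\iint_{K\cap\{0<|U|<\delta\}}g_j^{p_j-2}|\partial_jU|^2\le c\,\delta,
\]
uniformly in $k$ and $l$. Now $U\to0$ in measure, $g_j$ is bounded in $L^{p_j}(K)$, and $\partial_jU=0$ a.e. on $\{U=0\}$. It follows that $\partial_j(u_k)_\theta$ is a Cauchy sequence in measure on $K$. Hence $A[(u_k)_\theta]\to A[u_\theta]$ in $L^1(K)$. Together with \eqref{small} this gives $A[u_k]\to A[u]$ in $L^1(K)$.
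\end{proof}

As in \cite{NPV}, we approximate by lifting the data. We use the following result; see \cite[Theorem B.1]{NPV}, which is based on \cite{Ve}, and \cite[Theorem 3.13]{NPV} together with its proof. Let $\Omega$ be open and bounded, and let $\hat a_j:\R\to\R$ be Lipschitz and bounded between positive constants. Then the problem
\[
\partial_tv=\sum_j\partial_j\big(\hat a_j(v)|\partial_jv|^{p_j-2}\partial_jv\big)\ \text{ in }\Omega\times(0,T),\qquad v=0\ \text{ on }\partial\Omega\times(0,T),
\]
with datum $0\le v(0)\in L^2(\Omega)$ has a weak solution $v\in C([0,T];L^2(\Omega))$ with $\partial_jv\in L^{p_j}$. If $v$ and $\tilde v$ are such solutions, or constants, and $v\le\tilde v$ on the lateral boundary, then $\int(v-\tilde v)_+$ is non-increasing in time.

\begin{proof}[Proof of Proposition \ref{prop:wp}]
First let $0\le u_0\in C_c^\infty(\R^N)$. For large $k$, let $v_k$ solve the problem above in $(-k,k)^N$ with datum $u_0$ and
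\[
\hat a_j(s)=a_j\big(\tfrac1k+\min\{s_+,\norm{u_0}_\infty\}\big).
\]
By uniqueness $v_k$ is defined for all times, and we extend it by zero in space. By comparison $0\le v_k\le\norm{u_0}_\infty$. So $u_k=v_k+1/k$ is a local weak solution of \eqref{eq} in $(-k,k)^N\times(0,\infty)$. We also have
\[
\norm{v_k(t)}_1\le\norm{u_0}_1,\qquad\norm{v_k(t)}_2\le\norm{u_0}_2,\qquad\norm{v_k(t+h)-v_k(t)}_1\le\norm{v_k(h)-u_0}_1,
\]
where the second bound comes from testing with $v_k$.

Lemma \ref{lem:energy}(i) holds down to $t_1=0$. It bounds $A_j[u_k]$ in $L^{p_j'}$, locally in space and uniformly in $k$. For $h\le1$ we deduce that
\[
\norm{v_k(h)-u_0}_2^2\le2\int(u_0-v_k(h))\,u_0=2\int_0^h\!\!\int A[u_k]\cdot\nabla u_0\le ch^{1/P}.
\]
Since the mass of $v_k$ does not increase,
\[
\norm{v_k(h)-u_0}_1\le2\int(u_0-v_k(h))_+\le ch^{1/(2P)}.
\]
So the $v_k$ are equicontinuous in time with values in $L^1(\R^N)$.

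By Lemma \ref{lem:energy}(i), $\nabla(u_k)_\theta$ is bounded in $L^1_\loc$ for each $\theta>0$, and $|u_k-(u_k)_\theta|\le\theta$. The Riesz--Kolmogorov theorem gives a subsequence of $u_k$ which converges a.e. to a bounded function $u$. By Lemma \ref{lem:stable}, $u$ is a local weak solution. By Fatou's lemma it has a representative in $C([0,\infty);L^1(\R^N))$ with $u(0)=u_0$.

For general $u_0$, approximate it in $L^1$ by such data. The corresponding solutions converge in $L^1$, uniformly in time, by Corollary \ref{cor:basic}(i). They are uniformly bounded away from $t=0$ by Lemma \ref{lem:smooth}. By Lemma \ref{lem:stable} the limit is a solution.
\end{proof}

\end{document}
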